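\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}

\begin{document}
\title[Tensor tomography on simple surfaces]{Tensor tomography on simple surfaces:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Paternain, Salo and Uhlmann that a symmetric tensor field on a simple surface is potential if its geodesic ray transform vanishes. An explicit first integral of the geodesic flow replaces the microlocal input of the original argument, and one energy inequality then handles all ranks.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a compact oriented Riemannian surface with smooth boundary and outer unit normal $\nu$. We write $SM$ for its unit circle bundle, $\varphi_t$ for the geodesic flow and $X$ for the generator of $\varphi_t$. The surface is \emph{nontrapping} if the orbit of every $\xi\in SM$ leaves $SM$ at a finite time $\tau(\xi)\geq 0$. In that case the ray transform of $f\in C^\infty(SM)$ is
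\[
If(\xi)=\int_0^{\tau(\xi)}f(\varphi_t\xi)\,dt,\qquad \xi\in\partial_+(SM),
\]
where $\partial_+(SM)=\{(x,v)\in SM:\ x\in\partial M,\ \langle v,\nu\rangle\leq 0\}$.

A symmetric $m$-tensor field $f$ is determined by the function $(x,v)\mapsto f_x(v,\dots,v)$ on $SM$, and we use the same letter for both. With this convention the symmetrized covariant derivative $d^sh$ of a symmetric tensor field $h$ is the function $Xh$. Hence $I$ annihilates the \emph{potential} fields, those of the form $d^sh$ with $h|_{\partial M}=0$. The tensor tomography problem asks whether it annihilates any others.

The surface is \emph{simple} if $\partial M$ is strictly convex and each $\exp_x$, $x\in M$, maps its domain diffeomorphically onto $M$. Such a surface is nontrapping and has no conjugate points. Our purpose is to give an elementary proof of the following result of Paternain, Salo and Uhlmann \cite[Theorem 1.1]{PSU1}.

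\begin{Theorem}\label{thm:main}
Let $f$ be a smooth symmetric $m$-tensor field on a simple surface $(M,g)$, and suppose that $If=0$. If $m=0$, then $f=0$. If $m\geq1$, there is a smooth symmetric $(m-1)$-tensor field $h$ on $M$ such that $f=d^sh$ and $h|_{\partial M}=0$.
\end{Theorem}

The case $m=0$ is due to Mukhometov \cite{Mu}, the case $m=1$ to Anikonov and Romanov \cite{AR}, and the case $m=2$ to Sharafutdinov \cite{Sh}. Pestov and Sharafutdinov \cite{PS} treated all ranks in nonpositive curvature.

The general case is proved twice in \cite{PSU1}; see also \cite{PSU3,PSU4}. Both proofs solve $Xw=A$ for a prescribed $1$-form $A$, with $w$ holomorphic or antiholomorphic on the fibres of $SM$. These integrating factors, which come from \cite{SaU,PSU2}, are the deep part of the argument. They are obtained from the theorem of Pestov and Uhlmann \cite{PU} that the adjoint $I_0^*$ of the ray transform on functions is surjective. That theorem rests on the ellipticity of $I_0^*I_0$ as a pseudodifferential operator, on Fredholm theory, and on the case $m=0$.

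Two recent preprints go well beyond Theorem \ref{thm:main}. In \cite{TL} the result is extended to simple manifolds of every dimension and to nontrapping surfaces with strictly convex boundary. The problem is reduced there to two local theorems on the sphere bundle, and locally defined tensors are then glued. The preprint \cite{LG} treats local and global tensor tomography on surfaces together with lens rigidity. The proof below needs no local uniqueness theorem and no continuation argument. We have seen only excerpts of \cite{TL,LG}, so we cannot compare the proofs in detail or exclude some overlap in technique.

Our starting point is that the $1$-form $A$ need not be prescribed. The energy method requires only that the curvature of the connection $d+A$ have a sign. For this it suffices to have one first integral of the geodesic flow whose fibre average is strictly subharmonic, and such a first integral can be written down. Let $p$ be the cosine of the angle at which a geodesic crosses a curve lying just outside $M$. Then $p$ has no critical points on $SM$, so $e^{\lambda p}$ is strictly subharmonic on $SM$ for large $\lambda$, and its fibre average is strictly subharmonic on $M$.

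The use of this first integral in place of the surjectivity of $I_0^*$ is the contribution of this note. Passing from $p$ to $e^{\lambda p}$ is the familiar convexification from the maximum principle and Carleman estimates. The plan of twisting by a connection with large curvature, truncating the Fourier series and applying a Pestov identity belongs to \cite{PSU2} and to the first proof in \cite{PSU1}. We combine it with a shift of the vertical derivative by a constant, which is an invariant form of the multiplication by $e^{im\theta}$ in the second proof in \cite{PSU1}. The shift removes the recursion over Fourier modes needed in the first proof.

The resulting argument uses no microlocal analysis, elliptic theory, Hodge decomposition or isothermal coordinates, and it does not assume the cases $m=0,1$. We quote only the structure equations of $SM$, Santal\'o's formula, the nonnegativity of the index form, and Whitney's theorem on even functions. They are stated in Section \ref{sec:prelim}, where we also prove the regularity needed for the transport equation. Section \ref{sec:factor} constructs the integrating factor, Section \ref{sec:pestov} derives the energy inequality, and Section \ref{sec:proof} proves Theorem \ref{thm:main}.

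\section{Preliminaries}\label{sec:prelim}

From now on $(M,g)$ is nontrapping with strictly convex boundary. Smooth always means smooth up to the boundary, and functions may be complex valued. The standard geometric facts recalled here can be found in \cite{PSU4}.

Let $V$ generate the rotations of the fibres of $SM$, and let $K$ be the Gaussian curvature. With $X_\perp:=[X,V]$, the fields $X,X_\perp,V$ form a frame on $SM$ and satisfy the structure equations
\begin{equation}\label{eq:structure}
[X,V]=X_\perp,\qquad [V,X_\perp]=X,\qquad [X,X_\perp]=-KV.
\end{equation}
They preserve the Liouville measure $d\Sigma^3$, whose $L^2$ inner product and norm we denote by $(\cdot,\cdot)$ and $\norm{\cdot}$. Integration by parts produces no boundary term for $V$, which is tangent to $\partial(SM)$, and none for $X$ if one of the two factors vanishes on $\partial(SM)$.

We identify functions on $M$ with functions on $SM$ annihilated by $V$. By \eqref{eq:structure},
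\[
[V,X_\perp^2]=XX_\perp+X_\perp X=-[V,X^2],
\]
so the operator
\[
\Delta:=X^2+X_\perp^2+V^2
\]
commutes with $V$. In particular it maps $C^\infty(M)$ to itself. (It acts there as the Laplacian of $g$, but we will not need this.)

Let $\Omega_k=\{u\in C^\infty(SM):Vu=iku\}$. Fourier expansion on the fibres writes any $u\in C^\infty(SM)$ as an orthogonal sum $\sum_{k\in\mathbb Z}u_k$ with $u_k\in\Omega_k$. Every subseries converges in $C^\infty(SM)$, and if $u$ vanishes on $\partial(SM)$ then so does each $u_k$. By \eqref{eq:structure}, the Guillemin--Kazhdan operators $\eta_\pm=\frac12(X\pm iX_\perp)$ of \cite{GK} map $\Omega_k$ to $\Omega_{k\pm1}$, and
\[
X=\eta_++\eta_-,\qquad iX_\perp=\eta_+-\eta_-.
\]
We write $\Omega_{\leq m}$ for the space of smooth $u$ with $u_k=0$ for all $k>m$. The elements of $\Omega_{\leq0}$ are called \emph{antiholomorphic}. Since $\Omega_j\Omega_k\subset\Omega_{j+k}$, the exponential series shows that
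\begin{equation}\label{eq:product}
w\in\Omega_{\leq0},\quad u\in\Omega_{\leq m}\quad\Longrightarrow\quad e^wu\in\Omega_{\leq m}.
\end{equation}

We will use three further classical results.

\smallskip\noindent\emph{Santal\'o's formula.} If $F$ is continuous on $SM$ and $d\Sigma^2$ is the natural measure on $\partial(SM)$, then
\[
\int_{SM}F\,d\Sigma^3=\int_{\partial_+(SM)}\int_0^{\tau(x,v)}F(\varphi_t(x,v))\,dt\;\abs{\langle v,\nu\rangle}\,d\Sigma^2.
\]

\smallskip\noindent\emph{The index inequality.} If a unit speed geodesic $\gamma:[0,l]\to M$ has no conjugate points, and $y:[0,l]\to\mathbb C$ is smooth with $y(0)=y(l)=0$, then
\[
\int_0^l\big(\abs{\dot y}^2-K(\gamma(t))\abs{y}^2\big)\,dt\geq0.
\]

\smallskip\noindent\emph{Whitney's theorem} (\cite{W}, \cite[Appendix C.4]{H}). If $G(c,r)$ is smooth near $0\in\mathbb R^2$ and even in $r$, then $G(c,r)=\tilde G(c,r^2)$ near $0$ for some smooth function $\tilde G$.

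\smallskip
Strict convexity will be used in the following form. Attach a collar to $M$ and extend $g$, to obtain a surface $N\supset M$ without boundary. Near $\partial M$ let $\delta$ be the signed distance to $\partial M$, positive outside $M$, and put $\rho=\delta+\delta^2$. On $\partial M$ the Hessian of $\rho$ is $\nabla^2\delta+2\,d\delta\otimes d\delta$. It is positive definite, because $\nabla^2\delta(\nu,\cdot)=0$ and $\nabla^2\delta$ is positive on $T\partial M$. Thus, for some $\varepsilon>0$, the set $\{\abs{\rho}\leq\varepsilon\}$ is a compact collar over which
\begin{equation}\label{eq:convex}
d\rho\neq0,\qquad X^2\rho\geq\varepsilon.
\end{equation}

The following regularity statement is contained in \cite[Proposition 5.2]{PSU2}. We include a direct proof, which is a version of the fold argument in \cite{PU}.

\begin{Proposition}\label{prop:regularity}
If $f\in C^\infty(SM)$ and $If=0$, there is $u\in C^\infty(SM)$ with $Xu=f$ and $u|_{\partial(SM)}=0$.
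\end{Proposition}

\begin{proof}
Put $u(\xi)=-\int_0^{\tau(\xi)}f(\varphi_t\xi)\,dt$. Then $Xu=f$ along orbits, and $u$ vanishes on $\partial(SM)$ because $If=0$. If $\xi$ is not tangent to $\partial M$, its geodesic leaves $M$ transversally by \eqref{eq:convex}. The implicit function theorem then shows that $\tau$, and hence $u$, is smooth near $\xi$.

Suppose that $\xi$ is tangent to $\partial M$. Take coordinates $(y,t)\in\mathbb R^2\times\mathbb R$ on $SN$, centred at $\xi$, in which $X=\partial_t$. At $\xi$ we have $\rho=\partial_t\rho=0$ and $\partial_t^2\rho>0$. Let $t=t_0(y)$ be the local solution of $\partial_t\rho=0$ and put $a(y)=-\rho(y,t_0(y))$. Taylor's formula gives
\[
\rho=r^2-a(y),\qquad r=(t-t_0(y))\,\beta(y,t),
\]
with $\beta$ smooth and positive. As $da=-d\rho\neq0$ at $\xi$, we can choose a function $c(y)$ so that $(a,c,r)$ are coordinates centred at $\xi$. In these coordinates $SM=\{r^2\leq a\}$. Along an orbit in $SM$ the coordinates $a,c$ are constant and $r$ increases from $-\sqrt a$ to $\sqrt a$.

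Extend $f$ smoothly and integrate in $t$ to get a smooth $F$ with $XF=f$ near $\xi$. The hypothesis $If=0$ says that $F(r^2,c,r)$ is even in $r$. By Whitney's theorem it equals $\tilde G(c,r^2)$ with $\tilde G$ smooth. Therefore
\[
u=F(a,c,r)-F(a,c,\sqrt a)=F(a,c,r)-\tilde G(c,a)
\]
is smooth near $\xi$.
\end{proof}

\section{An explicit integrating factor}\label{sec:factor}

In this section we construct an antiholomorphic integrating factor for one connection whose curvature has a sign. Conjugate points are still allowed.

\begin{Proposition}\label{prop:integral}
There is a real function $p\in C^\infty(SM)$ such that $Xp=0$ and $dp$ vanishes nowhere.
\end{Proposition}

\begin{proof}
Let $\Gamma$ be the curve $\{\rho=\varepsilon\}$, and let $S\subset SN$ be the surface formed by all unit vectors based on $\Gamma$. When the geodesic of $\xi\in SM$ leaves $M$ it has $\rho=0$ and $X\rho\geq0$. By \eqref{eq:convex} it then reaches $\Gamma$, at a first time $\tau_1(\xi)$, with $X\rho>0$. So $X$ is transversal to $S$ at that point, and the implicit function theorem shows that $\tau_1$ is smooth on $SM$. The map
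\[
E:SM\to S,\qquad E(\xi)=\varphi_{\tau_1(\xi)}\xi,
\]
is therefore smooth, and it is constant along orbits. Its differential at $\xi$ is the isomorphism $d\varphi_t$, with $t=\tau_1(\xi)$, followed by the projection onto $TS$ along $X$. Hence $dE$ is surjective everywhere.

Orient $\Gamma$, let $\theta(x,v)$ be the angle from the tangent of $\Gamma$ to $v$ for $(x,v)\in S$, and put $p=(\cos\theta)\circ E$. Then $Xp=0$. The vectors in the image of $E$ are transversal to $\Gamma$, so $V\cos\theta=-\sin\theta\neq0$ there. Since $V$ is tangent to $S$ and $dE$ is surjective, $dp\neq0$.
\end{proof}

\begin{Proposition}\label{prop:factor}
There are a real function $b\in C^\infty(M)$ and an antiholomorphic function $w\in C^\infty(SM)$ such that
\[
\Delta b>0\ \text{ on }M,\qquad Xw=iX_\perp b.
\]
\end{Proposition}

\begin{proof}
Let $q=e^{\lambda p}$ with $p$ as in Proposition \ref{prop:integral}. Then $Xq=0$ and
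\[
\Delta q=\lambda e^{\lambda p}\Big(\lambda\big((X_\perp p)^2+(Vp)^2\big)+\Delta p\Big).
\]
The function $(X_\perp p)^2+(Vp)^2$ is positive on the compact set $SM$, so we can fix $\lambda>0$ for which $\Delta q>0$. Let $b=q_0$ be the fibre average of $q$. Since $\Delta$ commutes with $V$, we have $\Delta b=(\Delta q)_0>0$.

We pass from $q$ to $w$ as in \cite{PSU2,PSU1}, setting
\[
w=q_0+2(q_{-2}+q_{-4}+\cdots).
\]
The equation $Xq=0$ means that $\eta_-q_k+\eta_+q_{k-2}=0$ for every $k$. Hence
\[
Xw=\eta_+q_0-\eta_-q_0+2\sum_{j\geq0}\big(\eta_-q_{-2j}+\eta_+q_{-2j-2}\big)=iX_\perp b.\qedhere
\]
\end{proof}

\section{Pestov identity}\label{sec:pestov}

The energy inequality we need comes from the Pestov identity with a connection \cite{PSU2}, with $V$ replaced by $V-in$. We derive it by the commutator method of \cite[Section 3]{PSU1}. This is the only place where the absence of conjugate points is used.

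\begin{Proposition}\label{prop:energy}
Let $(M,g)$ be simple, let $b\in C^\infty(M)$ be real, and let $s\in\mathbb R$, $n\in\mathbb Z$. Put $Y=X-is(X_\perp b)$. Then every $\psi\in C^\infty(SM)$ with $\psi|_{\partial(SM)}=0$ satisfies
\begin{equation}\label{eq:energy}
\sum_k(k-n)\big((s\Delta b-nK)\psi_k,\psi_k\big)\leq\sum_k\big((k-n)^2-1\big)\norm{(Y\psi)_k}^2.
\end{equation}
\end{Proposition}

\begin{proof}
Set
\[
W=V-in,\qquad Y_\perp=X_\perp+is(Xb),\qquad \kappa=s\Delta b-nK.
\]
Since $Vb=0$, equations \eqref{eq:structure} give $VX_\perp b=Xb$ and $VXb=-X_\perp b$. Consequently
\[
[Y,W]=Y_\perp,\qquad [W,Y_\perp]=Y,\qquad [Y,Y_\perp]=-KV+is\Delta b=-KW+i\kappa.
\]
The functions $K$ and $\kappa$ commute with $W$, so
\begin{align*}
YW^2Y-WY^2W&=Y_\perp WY-WYY_\perp\\
&=-Y^2-W[Y,Y_\perp]=-Y^2+KW^2-i\kappa W.
\end{align*}
Apply this to $\psi$ and take the inner product with $\psi$. The operators $Y$ and $W$ are formally skew-adjoint, and both $\psi$ and $W\psi$ vanish on $\partial(SM)$. Integration by parts thus yields the Pestov identity
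\begin{equation}\label{eq:pestov}
\norm{WY\psi}^2-\norm{Y\psi}^2=(-i\kappa W\psi,\psi)+\Big[\norm{YW\psi}^2-(KW\psi,W\psi)\Big].
\end{equation}
As $W=i(k-n)$ on $\Omega_k$, inequality \eqref{eq:energy} follows once we know that the bracket is nonnegative.

For $\xi\in\partial_+(SM)$ and $0\leq t\leq\tau(\xi)$ put
\[
y(t)=(W\psi)(\varphi_t\xi)\,\exp\Big(-is\int_0^t(X_\perp b)(\varphi_r\xi)\,dr\Big).
\]
Then $y$ vanishes at both endpoints, and along the orbit $\abs{y}=\abs{W\psi}$ and $\abs{\dot y}=\abs{YW\psi}$. By the index inequality, the integral of $\abs{YW\psi}^2-K\abs{W\psi}^2$ over the orbit is nonnegative. By Santal\'o's formula so is its integral over $SM$, which is the bracket in \eqref{eq:pestov}.
\end{proof}

\section{Proof of the theorem}\label{sec:proof}

As in \cite{PSU1}, the theorem follows from a one-sided statement about the transport equation.

\begin{Proposition}\label{prop:onesided}
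Let $(M,g)$ be simple and let $m\geq0$. If $u\in C^\infty(SM)$ vanishes on $\partial(SM)$ and $Xu\in\Omega_{\leq m}$, then $u\in\Omega_{\leq m-1}$.
\end{Proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Being a homogeneous polynomial of degree $m$ in $v$, the function $f$ has only modes $k$ with $\abs{k}\leq m$ and $k\equiv m\pmod 2$. Proposition \ref{prop:regularity} gives a smooth $u$ with $Xu=f$ and $u|_{\partial(SM)}=0$. Applying Proposition \ref{prop:onesided} to $u$ and to $\bar u$, we find that $u_k=0$ for $\abs{k}\geq m$. If $m=0$, this gives $u=0$ and $f=0$.

Let $m\geq1$. Since $X$ reverses the parity of modes, the sum of the $u_k$ with $k\equiv m\pmod 2$ is annihilated by $X$. It vanishes on $\partial(SM)$, and hence everywhere because $M$ is nontrapping. Thus
\[
u=u_{-(m-1)}+u_{-(m-3)}+\dots+u_{m-1}.
\]
In a local oriented orthonormal frame write $v=(v^1,v^2)=(\cos\theta,\sin\theta)$. For each $k$ occurring in this sum,
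\[
e^{ik\theta}=(v^1+iv^2)^{(m-1+k)/2}(v^1-iv^2)^{(m-1-k)/2}
\]
is a homogeneous polynomial of degree $m-1$ in $v$. So $u$ is locally given by a smooth symmetric $(m-1)$-tensor field $h$. A symmetric tensor of given rank is determined by its values on unit vectors. Hence $h$ is globally defined, vanishes on $\partial M$, and is real if $f$ is real. Finally, $Xu=f$ means that $d^sh=f$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:onesided}]
Take $b$ and $w$ from Proposition \ref{prop:factor}, and choose $s>0$ so large that
\[
s\Delta b-(m-1)K\geq1\quad\text{on }M.
\]
Put $Y=X-is(X_\perp b)$ and $U=e^{sw}u$. Since $Xw=iX_\perp b$, we have $YU=e^{sw}Xu$, and this lies in $\Omega_{\leq m}$ by \eqref{eq:product}.

The function $\psi=\sum_{k\geq m}U_k$ is smooth and vanishes on $\partial(SM)$. Because $X_\perp b\in\Omega_{-1}\oplus\Omega_1$, the operator $Y$ maps $\Omega_k$ to $\Omega_{k-1}\oplus\Omega_{k+1}$. Therefore $(Y\psi)_k=0$ for $k\leq m-2$, and $(Y\psi)_k=(YU)_k=0$ for $k\geq m+1$.

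Now apply \eqref{eq:energy} with $n=m-1$. Only $k=m-1$ and $k=m$ can contribute to its right-hand side, and their coefficients are $-1$ and $0$. We obtain
\[
\norm{\psi}^2\leq\sum_{k\geq m}(k-m+1)\big((s\Delta b-(m-1)K)\psi_k,\psi_k\big)\leq-\norm{(Y\psi)_{m-1}}^2\leq0.
\]
Hence $\psi=0$, that is, $U\in\Omega_{\leq m-1}$. By \eqref{eq:product}, $u=e^{-sw}U\in\Omega_{\leq m-1}$.
\end{proof}

\end{document}
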